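\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}
\def\Notind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\mathchardef
\nn=12854\hss$#1\nn$\kern1.4\wd0\hss}\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\nind{\mathop{\mathpalette\Notind{}}}

\newcommand{\C}{\mathfrak{C}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\stp}{\operatorname{stp}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title{A short proof of the Schr\"oder-Bernstein theorems\\ for $a$-saturated models and expansions by constants}
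\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goodrick and Laskowski showed that the $a$-saturated models of a superstable theory have the Schr\"oder-Bernstein (SB) property exactly when there are no nomadic types, and that a complete theory can be given the SB property by naming constants exactly when it is superstable and non-multidimensional. We give shorter proofs of both theorems. The isomorphism is built directly, finitely many dimensions at a time, without low substructures, pre-weight, or the uniqueness of $a$-prime models. The converse implications are also proved from textbook facts.
\end{abstract}

\section{Introduction}

Two sets that inject into one another have the same cardinality. For the models of a complete first-order theory $T$, the analogous statement may hold or fail. A class of models has the \emph{Schr\"oder-Bernstein (SB) property} if any two of its members that embed elementarily into one another are isomorphic, and $T$ has the SB property if the class of all its models does. The theory of infinite vector spaces over a fixed field has this property, while the theory of real closed fields does not.

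Nurmagambetov \cite{nur} proved that an $\omega$-stable theory has SB if and only if it is non-multidimensional (nmd). Goodrick \cite{thesis} showed that a theory with SB is superstable and has no nomadic types (Definition~\ref{nomadic}), and Goodrick and Laskowski \cite{wm} settled the case of countable weakly minimal theories. They went on to prove the following in \cite{GL}.

\begin{Theorem}[Goodrick--Laskowski]
Let $T$ be a complete theory in a language of any cardinality.
\begin{enumerate}
\item If $T$ is superstable, then its $a$-saturated models have the SB property if and only if $T$ has no nomadic types.
\item Some expansion of $T$ by constants has the SB property if and only if $T$ is superstable and nmd.
\end{enumerate}
\end{Theorem}

We reprove these results, with all the equivalent conditions given in \cite{GL}, as Theorems~\ref{main} and~\ref{eventual}.

The hard step is to pass from equality of dimensions to an isomorphism. Classifying models of nmd theories by dimensions is a classical idea \cite{bible,nmd}. In the $\omega$-stable case one bases a regular type from each nonorthogonality class on the prime model, and a model is then prime and minimal over these bases together with maximal independent sets of realizations (see \cite[Fact~1.3]{PS}). For superstable $T$ it is natural to use an $a$-prime submodel instead, but such a submodel can use up all of a countable dimension. In \cite{GL} this is overcome by finding a \emph{low} substructure, over which every dimension remains infinite. That takes a $\Delta$-system argument, a notion of countable local pre-weight, and Shelah's characterization and uniqueness theorems for $a$-prime models.

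We fix no submodel in advance. We choose a base for a regular type only when we are about to match its realizations in the two models. Having finite weight, this base disturbs only finitely many other dimensions, and \emph{we match those at the very next stage}. So no dimension is disturbed more than twice before its turn comes, and an infinite dimension survives this. The construction is Proposition~\ref{iso}, and it needs only the existence of $a$-prime models. It is the main new point of the paper, although closing off under finite dependencies is familiar from Ressayre's proof that constructible models are unique.

For the failures of SB, \cite{GL} quotes \cite[Theorem~4.8]{wm} and \cite{thesis}, where unstable theories are handled by adapting Shelah's many-models construction. We prove what is needed in Propositions~\ref{shift} and~\ref{unsuper}. The second of these treats unstable and strictly stable theories together, by counting types. Arguments that we take over from earlier work are credited where they occur.

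Section~2 contains three lemmas on dimension. Section~3 treats $a$-saturated models, and Section~4 treats expansions by constants.

\textbf{In Sections 2 and 3, $T$ is complete and superstable.} We work in $\C^{\rm eq}$, where the monster model $\C$ is large enough for all sets that occur, and we extend elementary maps to automorphisms of $\C$ when convenient. A model is \emph{$a$-saturated} if it realizes every strong type over each of its finite subsets. Types have finitely many variables, and we identify parallel stationary types. Thus $p$ is \emph{based on} $A$ if it is parallel to a stationary type $p|A\in S(A)$, and then a \emph{Morley set of $p$ over $A$} is an $A$-independent set of realizations of $p|A$. If $p$ is regular and $A\subseteq N$, the maximal such sets in $N$ all have the same size, $\dim(p,A,N)$. From now on, a \emph{class} is a nonorthogonality class of regular types. The theory $T$ is \emph{nmd} if no nonalgebraic stationary type is orthogonal to $\emptyset$.

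\section{Dimensions in $a$-saturated models}

We first list the standard facts on which the argument rests. They can be found in \cite[Chapter~1]{pillay} or \cite[Chapters~III--V]{bible}. The few others that we need are stated where they are used.

\begin{Fact}\label{basic}
\begin{enumerate}
\item Every stationary type is based on a finite set, which can be taken inside any $a$-saturated model on which the type is based. The type of a finite tuple forks at only finitely many steps of an increasing well-ordered chain of sets.
\item A nonalgebraic stationary type is nonorthogonal to at least one class, and to only finitely many. Two types that are nonorthogonal to the same regular type are nonorthogonal to each other.
\item If $\stp(b/A)\perp p$, then a Morley set of $p$ over $A$ is a Morley set over $Ab$. Morley sets $I_i$ over $A$ of pairwise orthogonal types $p_i$ have an $A$-independent union. Hence, if $h$ is an elementary map with domain $A$ and $J_i$ is a Morley set of $h(p_i)$ over $h(A)$, then the union of $h$ with any injections $I_i\to J_i$ is elementary.
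\item If $P\preceq N$, $P\neq N$ and $P$ is $a$-saturated, then $N$ realizes a regular type over $P$.
\item Over any set $A$ there is an \emph{$a$-prime} model: an $a$-saturated $P\supseteq A$ such that every elementary map from $A$ into an $a$-saturated model $N$ extends to an elementary embedding $P\to N$. In particular, $P$ can be found inside any $a$-saturated model containing $A$.
\end{enumerate}
\end{Fact}

The first lemma bounds the part of a Morley set that is lost when parameters are added one tuple at a time.

\begin{Lemma}\label{count}
Let $p$ be based on a finite set $F$, and let $I$ be a Morley set of $p$ over $F$. Let $(b_i:i<\gamma)$ be finite tuples, write $B_i=\bigcup_{j<i}b_j$, and put
\[
S=\{i<\gamma:\stp(b_i/B_i)\not\perp p\}.
\]
Then $I\setminus E$ is a Morley set over $FB_\gamma$ for some $E\subseteq I$ that is finite if $S$ is finite, and has size at most $|S|$ otherwise.
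\end{Lemma}

\begin{proof}
The set $S'=\{i:F\nind_{B_i}b_i\}$ is finite by Fact~\ref{basic}(1). We define a decreasing sequence of Morley sets $I_i$ over $FB_i$, starting with $I_0=I$ and taking intersections at limits. If $i\notin S\cup S'$, then $\stp(b_i/FB_i)$ is parallel to $\stp(b_i/B_i)$ and so is orthogonal to $p$. In this case let $I_{i+1}=I_i$. If $i\in S\cup S'$, choose a finite $E_i\subseteq I_i$ with $b_i\ind_{FB_iE_i}I_i$ and let $I_{i+1}=I_i\setminus E_i$. Then $E=\bigcup_{i\in S\cup S'}E_i$ is as required.
\end{proof}

The next lemma is well known. We include the usual proof (compare \cite[Lemma~2.9]{GL}).

\begin{Lemma}\label{transfer}
Let $p,q$ be nonorthogonal regular types based on an $a$-saturated model $P$. Then both are based on a finite $F\subseteq P$ such that $\dim(p,A,N)=\dim(q,A,N)$ whenever $N$ is $a$-saturated and $F\subseteq A\subseteq N$.
\end{Lemma}

\begin{proof}
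Let both types be based on a finite $F_0\subseteq P$. For some finite $F\supseteq F_0$, the types $p|F$ and $q|F$ have realizations that are dependent over $F$. After applying an automorphism over $F_0$, we may assume $F\subseteq P$. For each $e\in N$ realizing $p|F$, use $a$-saturation to choose $e'\in N$ realizing $q|F$ with $e\nind_F e'$.

If $X\supseteq F$ and $e\ind_F X$, then $e'\ind_F X$. Otherwise $\stp(e'/X)$ is a forking extension of $q|F$, so it is orthogonal to $q$ and hence to $p$. This gives $e\ind_X e'$ and therefore $e\ind_F e'$, a contradiction.

So in any finite Morley set of $p$ over $A$ we can replace the elements $e$ by $e'$, one at a time, keeping independence over $A$ and ending with a Morley set of $q$ over $A$. By finite character $\dim(p,A,N)\le\dim(q,A,N)$, and the reverse inequality is symmetric.
\end{proof}

\begin{Definition}
Let $N$ be $a$-saturated, and let $c$ be a class with a member $p$ based on a finite $F\subseteq N$. Put $\dim(c,N)=\dim(p,F,N)$.
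\end{Definition}

This cardinal is infinite because $N$ is $a$-saturated. By Lemma~\ref{count} it does not change when finitely many elements are added to $F$, so it is independent of $F$. By Lemma~\ref{transfer} it is independent of $p$. An elementary embedding $f:M\to N$ of $a$-saturated models carries Morley sets to Morley sets, so
\begin{equation}\label{mono}
\dim(c,M)\le\dim(f(c),N),
\end{equation}
with equality if $f$ is an isomorphism.

\begin{Definition}
A subset $A$ of a model $M$ is \emph{full in $M$} if every class has a member $p$, based on $A$, such that $p|A$ is not realized in $M$.
\end{Definition}

The last lemma is the usual minimality argument (compare \cite[Proposition~3.6]{GL}), but we do not ask that $A$ contain a model.

\begin{Lemma}\label{full}
Let $M,N$ be $a$-saturated, let $A$ be full in $M$, and let $B$ be full in $N$. Then every elementary bijection $h:A\to B$ extends to an isomorphism $M\to N$.
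\end{Lemma}

\begin{proof}
We claim that an $a$-saturated $P$ with $A\subseteq P\preceq M$ equals $M$. If not, $M$ realizes a regular type $q\in S(P)$. Choose $p$ in the class of $q$, based on $A$, with $p|A$ omitted in $M$. Lemma~\ref{transfer} gives $\dim(p,P,M)=\dim(q,P,M)>0$, a contradiction.

By the claim and Fact~\ref{basic}(5), $M$ is $a$-prime over $A$. So $h$ extends to an elementary embedding $M\to N$. Its image is $a$-saturated and contains $B$, and therefore equals $N$ by the claim applied to $B$.
\end{proof}

\section{The SB property for $a$-saturated models}

We begin by expressing the hypotheses on $T$ in terms of the action of automorphisms on classes.

\begin{Definition}\label{nomadic}
A nonalgebraic stationary type $p$ is \emph{nomadic} if some automorphism $\sigma$ of $\C$ satisfies $\sigma^n(p)\perp p$ for all $n\ge1$.
\end{Definition}

Recall the following criterion \cite[Lemma~1.4.3.3]{pillay}. If $p$ is based on $b$, and $\sigma$ fixes $\acl(\emptyset)$ pointwise with $\sigma(b)\ind b$, then
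\begin{equation}\label{conj}
p\perp\emptyset\iff p\perp\sigma(p).
\end{equation}
The observations in the next lemma are standard or appear in \cite[Section~3]{GL}. We write $T_A$ for the expansion of $T$ by constants naming the elements of $A$.

\begin{Lemma}\label{action}
\begin{enumerate}
\item If $T$ is nmd, then an automorphism fixing $\acl(\emptyset)$ pointwise fixes every class, and every class has a member based on any given $a$-saturated model.
\item If $T$ is not nmd, then $T_A$ has a nomadic type for every set $A$.
\item $T$ has a nomadic type if and only if some automorphism has an infinite orbit on the classes.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $p$ be regular and based on a finite tuple $b$, and let $\sigma$ fix $\acl(\emptyset)$. Choose $\tau$ fixing $\acl(\emptyset)$ with $\tau(b)\ind b\,\sigma(b)$. By \eqref{conj}, $\tau(p)$ is nonorthogonal to both $p$ and $\sigma(p)$, so $p\not\perp\sigma(p)$. For the second assertion, choose $\sigma$ to move $b$ into the given model.

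(2) Take a nonalgebraic $p\perp\emptyset$ based on $b$. Passing to a conjugate, we may assume $b\ind A$. Extend $b=b_0$ to a Morley sequence $(b_n:n\in\mathbb Z)$ in $\stp(b/A)$, and let $\sigma$ fix $\acl(A)$ and send each $b_n$ to $b_{n+1}$. For $n\geq1$ we have $b_n\ind b_0$, so $\sigma^n(p)\perp p$ by \eqref{conj}.

(3) If the orbit of a class is infinite, then its members are nomadic. Conversely, let $p$ be nomadic via $\sigma$, and choose a class $c\not\perp p$. If $\sigma^n(c)=c$ with $n\ge1$, then $p$ and $\sigma^n(p)$ are both nonorthogonal to $c$, hence to each other, which is impossible.
\end{proof}

We now come to the main construction.

\begin{Proposition}\label{iso}
Suppose that $T$ is nmd and that $M,N$ are $a$-saturated models with $\dim(c,M)=\dim(c,N)$ for every class $c$. Then $M\cong N$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{action}(1) the classes form a set, which we well-order. We build a continuous increasing chain of elementary maps $h_\alpha:A_\alpha\to N$ with $A_\alpha\subseteq M$, starting from the identity on $A_0=\acl(\emptyset)$. At stage $\alpha$ we choose a finite tuple $a_\alpha$ and \emph{finish} a set $C_\alpha$ of classes. This set consists of
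\begin{itemize}
\item the first class that is not yet finished, and
\item if $\alpha=\beta+1$, all unfinished classes nonorthogonal to $\stp(a_\beta/A_\beta)$.
\end{itemize}
It is finite by Fact~\ref{basic}(2). We stop when every class is finished.

\emph{Choosing the base.} Let $P\preceq M$ be $a$-prime over $A_\alpha$, and extend $h_\alpha$ to an elementary embedding $g:P\to N$. For each $c\in C_\alpha$ choose $p_c\in c$ based on $P$, and let $a_\alpha$ be a finite tuple from $P$ on which all these types are based. Since $g$ fixes $\acl(\emptyset)$, we also have $g(p_c)\in c$.

\emph{Matching the realizations.} For $c\in C_\alpha$, let $I_c$ be a maximal Morley set of $p_c$ over $A_\alpha a_\alpha$ in $M$, and let $J_c$ be a maximal Morley set of $g(p_c)$ over $g(A_\alpha a_\alpha)$ in $N$. We show below that $|I_c|=|J_c|$. Granting this, put
\[
A_{\alpha+1}=A_\alpha a_\alpha\cup\bigcup_{c\in C_\alpha}I_c,
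\]
and let $h_{\alpha+1}$ agree with $g$ on $A_\alpha a_\alpha$ and map each $I_c$ bijectively onto $J_c$. This map is elementary by Fact~\ref{basic}(3).

\emph{Comparing the sizes.} Fix $c\in C_\alpha$. List $A_\alpha a_\alpha$ in order of construction: first the elements of $A_0$, then $a_0$, then the members of the sets $I_d$ for $d\in C_0$, then $a_1$, and so on up to $a_\alpha$. Consider the strong type of each entry over its predecessors.
\begin{itemize}
\item For an element of $A_0$ it is algebraic, hence orthogonal to $c$.
\item For a member of $I_d$ it is parallel to $p_d$, by Fact~\ref{basic}(3). As $d$ was finished before stage $\alpha$, we have $d\ne c$, so this type is orthogonal to $c$.
\item For $a_\beta$ with $\beta+1<\alpha$ it is $\stp(a_\beta/A_\beta)$. This is orthogonal to $c$, since otherwise $c$ would have been finished by stage $\beta+1$.
\end{itemize}
So at most two entries have a strong type nonorthogonal to $c$. By Lemma~\ref{count}, a maximal Morley set of $p_c$ over $a_\alpha$ in $M$ becomes a Morley set over $A_\alpha a_\alpha$ once finitely many elements are removed. Since $\dim(c,M)$ is infinite, $|I_c|=\dim(c,M)$. The same argument, applied to the image of the list under $g$, gives $|J_c|=\dim(c,N)$. Thus $|I_c|=|J_c|$.

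Finally, let $h:A\to N$ be the union of the chain. For every class $c$, the maximality of $I_c$ and $J_c$ shows that $p_c|A$ is omitted in $M$ and that $h(p_c)|h(A)$ is omitted in $N$. So $A$ is full in $M$ and $h(A)$ is full in $N$, and Lemma~\ref{full} applies.
\end{proof}

For the converse we shift dimensions along an infinite orbit, an idea due to Goodrick (see \cite{thesis} and \cite[Theorem~4.8]{wm}). We use the fact that, in an $a$-prime model over $X$, every set indiscernible over $X$ is countable. This is the easy direction of \cite[IV.4.18]{bible}.

\begin{Proposition}\label{shift}
If $T$ has a nomadic type, then it has infinitely many $a$-saturated models that are pairwise elementarily bi-embeddable and pairwise nonisomorphic.
\end{Proposition}

\begin{proof}
By Lemma~\ref{action}(3), there are $\sigma$ and a class $c$ such that the classes $\sigma^n(c)$ are distinct. Fix $p\in c$. Closing off in $\omega$ steps, find an $a$-saturated $M$ with $\sigma(M)=M$ on which $p$ is based. Put $\mu=|M|$ and $\lambda=\mu^{+\omega}$. For $1\le k<\omega$ and $n<\omega$, let $I_{k,n}$ be a Morley set of $\sigma^n(p)$ over $M$, of size $\mu^{+k}$ if $n=0$ and of size $\lambda$ if $n>0$. Let $N_k$ be $a$-prime over $X_k=M\cup\bigcup_nI_{k,n}$.

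For any $k$ and $l$, the restriction of $\sigma$ to $M$ together with injections $I_{k,n}\to I_{l,n+1}$ is an elementary map $X_k\to X_l$. It extends to an elementary embedding $N_k\to N_l$.

Now let $d$ be a class with a member $q$ based on a finite $F\subseteq N_k$. Put $\nu=|I_{k,n}|$ if $d=\sigma^n(c)$ for some $n<\omega$, and $\nu=\mu$ otherwise. If we list $X_k$ beginning with $M$, then at most $\nu$ entries have a strong type over their predecessors that is nonorthogonal to $d$. By Lemma~\ref{count}, removing at most $\nu$ elements from a maximal Morley set of $q$ over $F$ in $N_k$ leaves a Morley set over $FX_k$. What is left is indiscernible over $X_k$, and so is countable. Hence $\dim(d,N_k)\le\nu$, and if $d=\sigma^n(c)$ then $I_{k,n}$ shows that equality holds.

So the cardinals above $\mu$ that occur as dimensions of $N_k$ are exactly $\mu^{+k}$ and $\lambda$. Therefore $N_k\not\cong N_l$ for $k\neq l$.
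\end{proof}

\begin{Theorem}\label{main}
Let $T$ be superstable. The following are equivalent:
\begin{enumerate}
\item the $a$-saturated models of $T$ have the SB property;
\item every family of pairwise elementarily bi-embeddable, pairwise nonisomorphic $a$-saturated models of $T$ is finite;
\item no type of $T$ is nomadic.
\end{enumerate}
\end{Theorem}

\begin{proof}
$1\Rightarrow2$ is clear, and $2\Rightarrow3$ is Proposition~\ref{shift}.

$3\Rightarrow1$: By Lemma~\ref{action}, $T$ is nmd and all orbits of an automorphism on the classes are finite. Let $f:M\to N$ and $g:N\to M$ be elementary embeddings of $a$-saturated models, and put $\sigma=gf$. We go around an orbit, as in \cite[Proposition~3.10]{GL}. Given a class $c$, choose $n\ge1$ with $\sigma^n(c)=c$. By \eqref{mono},
\begin{align*}
\dim(c,M)\le\dim(f(c),N)&\le\dim(\sigma(c),M)\\
&\le\dots\le\dim(\sigma^n(c),M)=\dim(c,M).
\end{align*}
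Hence $\dim(f(c),f(M))=\dim(c,M)=\dim(f(c),N)$ for every $c$. Every class has the form $f(c)$, so Proposition~\ref{iso} gives $M\cong f(M)\cong N$.
\end{proof}

\section{The eventual SB property}

In this section $T$ is an arbitrary complete theory.

\begin{Definition}
$T$ has the \emph{eventual SB property} if $T_A$ has the SB property for some small $A\subseteq\C$.
\end{Definition}

We need one result for each direction of the characterization. The first is due to Goodrick \cite{thesis}. Our proof adapts Shelah's counting argument against saturated models of singular cardinality, and uses two textbook facts:
\begin{itemize}
\item If $T$ is not superstable and $\kappa^{\aleph_0}>\kappa\ge|T|$, then $T$ is not $\kappa$-stable \cite[Chapters~II and~III]{bible}.
\item If $T$ has infinite models and $\lambda>|T|$ is a strong limit cardinal, then $T$ has a special model of size $\lambda$. This model is $\operatorname{cf}(\lambda)$-saturated, and every model of $T$ of size at most $\lambda$ embeds elementarily into it \cite[Section~5.1]{CK}.
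\end{itemize}

\begin{Proposition}\label{unsuper}
If $T$ is not superstable, then $T$ does not have the SB property.
\end{Proposition}

\begin{proof}
Let $M$ be a special model of size $\lambda=\beth_{\omega_1}(|T|)$, so $M$ is $\aleph_1$-saturated. It is enough to find $N\succeq M$ that is not $\aleph_1$-saturated. Indeed, by L\"owenheim-Skolem we can then arrange $|N|=\lambda$, so that $M$ and $N$ are bi-embeddable but not isomorphic.

Let $\kappa=\beth_\omega(\lambda)$, a strong limit cardinal of cofinality $\omega$. Since $T$ is not $\kappa$-stable, some $N\succeq M$ of size $\kappa$ has $|S_1(N)|>\kappa$. Write $N=\bigcup_{n<\omega}B_n$ with $|B_n|<\kappa$. A type $p\in S_1(N)$ that does not split over $B_n$ is determined by the set of pairs $(\varphi,\tp(b/B_n))$ with $\varphi(x,b)\in p$. So there are at most $2^{2^{|B_n|+|T|}}<\kappa$ such types, and some $p\in S_1(N)$ splits over every $B_n$. That is, $p$ contains formulas
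\[
\varphi_n(x,b_n)\wedge\neg\varphi_n(x,b'_n)\qquad\text{with }\tp(b_n/B_n)=\tp(b'_n/B_n).
\]
No element of $B_n$ satisfies the $n$th formula, so $N$ omits this countable subset of $p$.
\end{proof}

The second result is \cite[Proposition~3.5]{GL}. It is deduced there from a three-model lemma, whose usual proof by minimal rank is short in the present case. We use three standard facts about superstable theories \cite[Chapter~1]{pillay}:
\begin{itemize}
\item Every type contains a formula of the same $R^\infty$-rank, and an extension of a type is nonforking exactly when it has the same rank.
\item A type does not fork over a model exactly when it is finitely satisfiable in that model.
\item If $N'$ is $a$-prime over a set $A$ containing an $a$-saturated model $M$, then $e\ind_MA$ implies $e\ind_MN'$.
\end{itemize}

\begin{Proposition}\label{up}
If $T$ is superstable and nmd, then every elementary extension $N$ of an $a$-saturated model $M$ is $a$-saturated.
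\end{Proposition}

\begin{proof}
Let $N'$ be $a$-prime over $N$, and suppose $N'\ne N$. Choose $b\in N'\setminus N$ with $\alpha=R^\infty(b/N)$ least, and put $q=\tp(b/N)$. Some automorphism fixing $\acl(\emptyset)$ moves a finite base of $q$ into $M$. The image $q'$ of $q$ is based on $M$, so $q'|M$ contains a formula $\psi(y)$ of rank $\alpha$. By Lemma~\ref{action}(1), $q$ and $q'$ are nonorthogonal to the same classes, so $q\not\perp q'$.

Hence there are a tuple $d$ and an element $e$ satisfying $\psi$ such that $d\ind_Nb$ and $de\nind_Nb$. The second condition gives a formula $\theta(x,y,z)$ over $N$ such that $\theta(b,e,d)$ holds but $\theta(b,y,z)$ has no solution in $N$. By the first condition, the formula
\[
\exists y\,\bigl(\psi(y)\wedge\theta(b,y,z)\bigr),
\]
which $d$ satisfies, has a solution $d'$ in $N$. Choose $e'\in N'$ with $\psi(e')\wedge\theta(b,e',d')$. Then $e'\notin N$, so
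\[
R^\infty(e'/N)\ge\alpha\ge R^\infty(e'/M).
\]
Thus $e'\ind_MN$, and consequently $e'\ind_MN'$. Since $e'\in N'$, this forces $e'\in M$, a contradiction.
\end{proof}

\begin{Theorem}\label{eventual}
Let $T$ be any complete theory. The following are equivalent:
\begin{enumerate}
\item $T$ has the eventual SB property;
\item $T_A$ has the SB property whenever the small set $A$ contains an $a$-saturated model;
\item $T$ is superstable and nmd.
\end{enumerate}
\end{Theorem}

\begin{proof}
$2\Rightarrow1$ is clear.

$1\Rightarrow3$: Suppose that $T_A$ has SB. By Proposition~\ref{unsuper}, $T_A$ is superstable, and hence so is $T$. By Proposition~\ref{shift}, $T_A$ has no nomadic types, so $T$ is nmd by Lemma~\ref{action}(2).

$3\Rightarrow2$: Let $A$ contain an $a$-saturated model, and let $M,N\supseteq A$ be models that embed elementarily into one another over $A$. Both are $a$-saturated by Proposition~\ref{up}. Using Lemma~\ref{action}(1), choose in each class $c$ a type $p_c$ based on $A$. Let $I_c\subseteq M$ and $J_c\subseteq N$ be maximal Morley sets of $p_c$ over $A$. The two embeddings fix $p_c|A$, so $|I_c|=|J_c|$. By Fact~\ref{basic}(3), the identity on $A$ together with bijections $I_c\to J_c$ is an elementary map. Its domain is full in $M$ and its range is full in $N$, so Lemma~\ref{full} extends it to an isomorphism over $A$.
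\end{proof}

\end{document}
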